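\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bL}{\boldsymbol L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Integrable or chaotic: the 2-body problem on the sphere with a smooth potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two masses on a sphere, interacting through a smooth function of their
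distance $q$, form a system that is either integrable or has positive topological entropy.
The only hypothesis is that the potential attains its maximum at finitely many distances.
This holds for every smooth attractive potential and every non-constant analytic one.
Chaos is absent in exactly two cases: equal masses with a potential at most quadratic in
$\cos q$, and masses in the ratio $1:3$ with a potential linear in $\cos q$.
No smallness or genericity assumption is made.

The proof starts from the motions along a great circle. Their variational equation is a
Dirac equation whose spectral parameter is the angular momentum. Absence of chaos forces
this equation to be reflectionless, and we find all force laws for which it is. Besides
the integrable ones there is one further family, and a residue calculation shows that it
is chaotic too.
\end{abstract}

\tableofcontents

\section*{Introduction}
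\addcontentsline{toc}{section}{Introduction}

Two interacting masses on a sphere have no centre of mass frame, and reduction by rotations
leaves two degrees of freedom instead of one. Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi
\cite{BGMM} describe the reduced system and find its equilibria for general attractive
potentials. Here we ask a global question: for which masses, and which laws of force, is the
motion chaotic?

Earlier answers concern particular potentials. Chaos was observed numerically for the
gravitational potential in \cite{BMK}. For the Newton and oscillator potentials, meromorphic
integrals of the complexified equations were excluded in \cite{Zi,MP} for the restricted
problem, and by Shchepetilov \cite{Sh} for the full one. Shchepetilov also raised the problem
of finding the integrable potentials, and noted that the available methods cannot handle an
unknown function. Bolotin \cite{Bo} recently constructed chaotic orbits, passing close to
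collisions, when one mass is much smaller than the other. In the opposite direction, Arathoon
\cite{Ar} related the problem to the four-dimensional Lagrange top, whose additional integral
covers equal masses with a potential linear in $\cos q$.

We consider potentials that are smooth on $S^2\times S^2$. These have the form $V(\cos q)$
with $V\in C^\infty([-1,1])$, where $q$ is the distance between the masses $\mu_1,\mu_2>0$.

\begin{definition}
The system is \emph{chaotic} if, for some non-zero angular momentum, the reduced flow has
positive topological entropy on a regular energy level.
\end{definition}

\begin{thmA}
Let $V\in C^\infty([-1,1])$ attain its maximum at finitely many points. Then the 2-body
problem on $S^2$ with potential $V(\cos q)$ is chaotic unless, up to an additive constant
in $V$,
\begin{enumerate}
\item[\rm(a)] $\mu_1=\mu_2$ and $V(c)=\gamma_2c^2+\gamma_1c$, or
\item[\rm(b)] $\mu_1/\mu_2\in\{3,1/3\}$ and $V(c)=\gamma_1c$.
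\end{enumerate}
In these two cases the reduced system is integrable and is not chaotic.
\end{thmA}

\begin{corB}
If $V$ is real-analytic on $[-1,1]$ and not constant, the reduced system has an additional
real-analytic first integral if and only if {\rm(a)} or {\rm(b)} holds.
\end{corB}

For example, the softened gravitational potential $-\cos q/\sqrt{\epsilon^2+\sin^2q}$ is
chaotic for all masses and all $\epsilon>0$. Singular potentials, including $-\cot q$ itself,
are not covered.

The integrals in cases (a) and (b) take a few lines to verify. Apart from the case in
\cite{Ar} we have not found them in the literature on this problem, though they may be
related to the integrable tops of \cite{RS}. The substance of Theorem A is that every other
system has a horseshoe. We now describe the two halves of that argument.

\subsection*{Reflection and horseshoes}

When both masses move on the equator, their separation obeys a pendulum equation. Its
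separatrices join relative equilibria (RE), and small vibrations out of the plane are
scattered along them. For a homoclinic loop of a non-degenerate saddle-centre, non-trivial
scattering is known to produce chaos. This goes back to Lerman \cite{Le} and to Mielke, Holmes
and O'Reilly \cite{MHO}, and Grotta Ragazzo \cite{GR} expressed the condition through a
reflection coefficient. We need a version for degenerate equilibria and for chains of
separatrices, and we prove it with topological horseshoes in the manner of \cite{KY}.

\subsection*{The inverse problem}

Along a separatrix $\theta(t)$, the variational equation is the Dirac equation
\[
\dot\beta=i\omega\beta-\frac{\dot\theta}{\sin\theta}\,e^{-i\delta\theta}\,\bar\beta ,
\qquad \delta=\frac{\mu_2-\mu_1}{\mu_1+\mu_2},
\]
where $\omega$ is proportional to the angular momentum. The separatrix does not depend on
$\omega$. Absence of chaos therefore means absence of reflection on the whole continuous
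spectrum, and the force law can be recovered by inverse scattering. We use the standard
devices of gluing Weyl functions across the spectrum (see \cite{HMR}) and of the AKNS
recursion \cite{AKNS}. They have to be adapted, because the coefficient has a pole where the
masses pass through each other.

\subsection*{Outline of the paper}

Section 1 gives the integrals, and Section 2 derives the Dirac equation. Section 3 shows that
reflection implies chaos, and Section 4 classifies the reflectionless systems. Section 5
treats the one non-integrable family among them, completes the proof, and lists some open
problems.

\section{Equations of motion and the integrable cases}

Let $\bx_1,\bx_2\in S^2\subset\R^3$ be the positions, $\bp_\alpha=\mu_\alpha\dot\bx_\alpha$
the momenta, and $c=\bx_1\cdot\bx_2$. The Hamiltonian and one of the equations of motion are
\[
H=\frac{|\bp_1|^2}{2\mu_1}+\frac{|\bp_2|^2}{2\mu_2}+V(c),\qquad
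\dot\bp_1=-V'(c)(\bx_2-c\bx_1)-\frac{|\bp_1|^2}{\mu_1}\bx_1 .
\]
The equation for $\bp_2$ is symmetric. The flow is complete on $T^*(S^2\times S^2)$ and
preserves $\bL=\bx_1\times\bp_1+\bx_2\times\bp_2$. An \emph{additional integral} is an
$SO(3)$-invariant first integral that is functionally independent of $H$ and $|\bL|^2$. Put
\[
A=|\bp_1|^2,\quad B=|\bp_2|^2,\quad a=\bp_1\cdot\bx_2,\quad b=\bp_2\cdot\bx_1,\quad
g=\bp_1\cdot\bp_2 .
\]

\begin{proposition}\label{P:int}
In case {\rm(a)} with $\mu_1=\mu_2=\mu$, and in case {\rm(b)} with $\mu_1=3\mu$, $\mu_2=\mu$,
additional integrals are given respectively by
\begin{align*}
F_4&=(A-B)^2+4\mu\gamma_1\big((A+B)c+2g\big)-4\mu\gamma_2(a-b)^2,\\
F_6&=B(A-B)^2-6\mu\gamma_1(A-B)(g+Bc)-9\mu^2\gamma_1^2(a-b)^2 .
\end{align*}
\end{proposition}

\begin{proof}
The equations of motion give $\dot A=-2V'a$, $\dot B=-2V'b$, $\dot c=a/\mu_1+b/\mu_2$ and
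\[
\dot a=\frac g{\mu_2}-\frac{Ac}{\mu_1}-V'(1-c^2),\quad
\dot b=\frac g{\mu_1}-\frac{Bc}{\mu_2}-V'(1-c^2),\quad
\dot g=cV'(a+b)-\frac{Ab}{\mu_1}-\frac{Ba}{\mu_2}.
\]
Write $z=A-B$ and $d=a-b$, so that $\dot z=-2V'd$. In case (a),
\[
\mu\dot d=-cz,\qquad \mu\frac{d}{dt}\big((A+B)c+2g\big)=zd .
\]
In case (b), with $\rho=g+Bc$,
\[
3\mu\dot d=2\rho-cz,\qquad 3\mu\dot\rho=3\mu\gamma_1cd-zb-2Bd .
\]
Substitution gives $\dot F_4=0$ and $\dot F_6=0$. The functions $A,B,|\bL|^2$ are independent.
Hence the terms of highest degree in the momenta of $F_4$ (or $F_6$), $H$ and $|\bL|^2$ are
independent, and so are these functions themselves.
\end{proof}

\begin{lemma}\label{L:zero}
If $V$ is real-analytic and there is an additional real-analytic integral $F$, then the
system is not chaotic.
\end{lemma}

\begin{proof}
A regular reduced energy level is a compact 3-manifold without equilibria. If the entropy on
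it is positive, Katok's theorem \cite{Ka}, in its version for flows \cite{LY}, provides a
hyperbolic periodic orbit with a transverse homoclinic orbit. These persist on all nearby
levels of $(H,|\bL|^2)$. On each level $F$ is constant on the unstable manifold, which
accumulates on itself. By analyticity $F$ is constant on the level near the orbit
\cite{Mo2}. So $dF\wedge dH\wedge d|\bL|^2$ vanishes on an open set, hence everywhere, which
is a contradiction.
\end{proof}

\section{Motions near a great circle}

From now on $V$ is as in Theorem A. Multiplying the masses and $V$ by a common factor, and
adding a constant to $V$, we assume that $\mu_1\mu_2=\mu_1+\mu_2$ and $\max V=0$. Put
\[
\sigma_\alpha=\frac{\mu_\alpha}{\mu_1+\mu_2},\qquad \delta=\sigma_2-\sigma_1,\qquad
U(\theta)=V(\cos\theta).
\]
Since $U\le0$ is smooth and periodic, $|U'|\le C\sqrt{-U}$. Replacing $\bx_2$ by $-\bx_2$
replaces $V(c)$ by $V(-c)$, and preserves both the dynamics and conditions (a) and (b).

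\subsection{Separatrices and their quadratic forms}

For real $M\neq0$, the reduced space $\{\bL=M\boldsymbol e_3\}/SO(2)$ is a smooth
four-dimensional symplectic manifold. It contains the invariant cylinder $\mathcal E$ of
motions on the equator. The longitudes of the masses along such a motion are, up to a common
constant,
\[
\varphi_1=\omega t+\sigma_2\theta,\qquad \varphi_2=\omega t-\sigma_1\theta,\qquad
\text{where}\quad \omega=\frac M{\mu_1+\mu_2},\quad \ddot\theta=-U'(\theta).
\]
We subtract $M\omega/2$ from $H$, so that $H=\frac12\dot\theta^2+U$ on $\mathcal E$. The
zeros $\theta_j$ of $U$ give finitely many RE. Consecutive ones are joined by the
\emph{separatrices} $\dot\theta=\sqrt{-2U(\theta)}$. We call $\theta=0$ and $\theta=\pi$ the
\emph{poles}, and set
\[
\kappa_j=\sqrt{-U''(\theta_j)}\ \text{ if $\theta_j$ is a pole},\qquad
\kappa_j=0\ \text{ otherwise}.
\]
Reflection in the equatorial plane is a symmetry that fixes $\mathcal E$. Time reversal
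composed with reflection in a meridian plane is a reversing symmetry $\mathcal R$. It acts on
$\mathcal E$ by $(\theta,\dot\theta)\mapsto(-\theta,\dot\theta)$.

Let $z_\alpha$ be the heights of the masses above the equator and $\pi_\alpha$ their momenta.
At the $j$-th RE, the quadratic part of $H-\omega L_3$ in these variables is
\[
\sum_\alpha\Big(\frac{\pi_\alpha^2}{2\mu_\alpha}+\frac{\mu_\alpha\omega^2z_\alpha^2}2\Big)
-\frac{\kappa_j^2}2(z_1-z_2\cos\theta_j)^2 .
\]
At a pole, the constraints $L_1=L_2=0$ reduce this to an oscillator of frequency
$k_j=\sqrt{\omega^2-\kappa_j^2}$. At the other RE it is plainly positive, and \eqref{dirac}
below shows that the frequency is $k_j=|\omega|$. So for $|\omega|>\kappa_j$ the Hessian of
$H$ normal to $\mathcal E$ is positive definite, with frequency $k_j$.

Near this RE choose Darboux coordinates $(x,p,y)$, with $y\in\R^2$, such that
$x=\theta-\theta_j$ and $p=\dot\theta$ on $\mathcal E$, and the equatorial reflection is
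$y\mapsto-y$. Then
\[
H=\tfrac12p^2+U(\theta_j+x)+K+O(|y|^4),\qquad K=\tfrac12k(x,p)\,|T(x,p)y|^2,
\]
with $T\in SL(2,\R)$ smooth and $k(0,0)=k_j$. Let $\chi$ be the polar angle of $Ty$, oriented
by the symplectic form. With $\Lambda=|p|+|U'|+|y|^2$, Hamilton's equations give
\begin{equation}\label{local}
\dot x=p+O(|y|^2),\qquad \frac d{dt}\log K=O(\Lambda),\qquad \dot\chi=k(x,0)+O(\Lambda).
\end{equation}
On a separatrix $|p|+|U'|\le C\dot x$. Hence $K$ has a limit at each end along every solution
of the normal variational equation. The limits at $t=\pm\infty$ are positive definite
quadratic forms $Q^\pm$ on the two-dimensional space of solutions. Their frequencies are
those of the two end points.

\begin{definition}
A separatrix is \emph{reflectionless at $\omega$} if $Q^+$ and $Q^-$ are proportional.
Otherwise it \emph{reflects} at $\omega$.
\end{definition}

\subsection{The Dirac equation}

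To first order, the condition $L_1=L_2=0$ reads
$\sum\mu_\alpha(i\dot\varphi_\alpha z_\alpha-\dot z_\alpha)e^{i\varphi_\alpha}=0$. So
$\mathcal B=\sum\mu_\alpha z_\alpha e^{i\varphi_\alpha}$ satisfies
\[
\dot{\mathcal B}=2i\omega\mathcal B+2i\dot\theta\,(z_1e^{i\varphi_1}-z_2e^{i\varphi_2}).
\]
Away from the poles $\mathcal B$ is a coordinate on the normal plane, since
\[
z_1\sin\theta=\sigma_2\im(\mathcal Be^{-i\varphi_2}),\qquad
z_2\sin\theta=-\sigma_1\im(\mathcal Be^{-i\varphi_1}).
\]
Writing $\mathcal B=\beta\,e^{i(\omega t+\delta\theta)}\sin\theta$, we obtain
\begin{equation}\label{dirac}
\dot\beta=i\omega\beta-r\bar\beta,\qquad r(t)=\frac{\dot\theta}{\sin\theta}\,e^{-i\delta\theta}.
\end{equation}
With $\beta=\xi+i\eta$ and $r=X-iY$, this is the system
\begin{equation}\label{real}
\dot\xi=-X\xi-(\omega-Y)\eta,\qquad \dot\eta=X\eta+(\omega+Y)\xi .
\end{equation}
We also consider \eqref{real} for complex $\omega,\xi,\eta$, and then write
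$\beta_1=\xi+i\eta$ and $\beta_2=\xi-i\eta$. The function
$\mathcal N=|\beta_1|^2-|\beta_2|^2$ satisfies
\begin{equation}\label{flux}
\dot{\mathcal N}=-2\im\omega\,(|\beta_1|^2+|\beta_2|^2).
\end{equation}

At each end of a separatrix, the linear map $y\mapsto\beta$ has a limit. This is clear away
from the poles. At a pole it holds because $\mathcal B$ vanishes at the RE and $p/x$ converges
along the separatrix. The determinant of the map is constant, since both flows preserve area.
So its limit is invertible and conjugates the limiting linear flows.

\subsection{Weyl solutions}\label{SS:weyl}

Let $\kappa_\pm$ be the values of $\kappa_j$ at the ends of a separatrix. Then
$|r|\to\kappa_\pm$ as $t\to\pm\infty$. Moreover $r$ has bounded variation near each end,
because $-2U/\sin^2\theta$ is smooth and non-negative there, so its square root is Lipschitz
in $\theta$. We use the following standard consequences of Levinson's theorem
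\cite[Ch.~3]{CL}, whose integral equation is locally uniform in $\omega$.

For $\im\omega>0$ there is a solution $\Psi_\pm$, unique up to a factor, that is square
integrable at $\pm\infty$. Its direction is holomorphic in $\omega$ and continuous up to the
real points with $|\omega|>\kappa_\pm$. At those points the direction of $\Psi_\pm(t)$ tends
to a non-real eigenvector of the limiting system, so $\Psi_\pm$ is a null vector of $Q^\pm$.

If $\kappa_\pm>0$, then $r$ converges exponentially. In that case $\Psi_\pm$ is the Jost
solution, and is holomorphic in $k=\sqrt{\omega^2-\kappa_\pm^2}$ near the real $k$-axis. It is
also holomorphic across the gap $(-\kappa_\pm,\kappa_\pm)$. For real $\omega$ and imaginary
$k$ it is a multiple of a real solution.

Suppose that the separatrix does not pass through a pole. Let $s_+=\beta_2/\beta_1$ for
$\Psi_+$, and $s_-=\beta_1/\beta_2$ for $\Psi_-$. By \eqref{flux}, $|s_\pm|<1$ for
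$\im\omega>0$. The same holds for real $\omega$ with $|\omega|>\kappa_\pm$. Comparing null
vectors, we see that the separatrix is reflectionless at $\omega$ if and only if
\begin{equation}\label{glue}
s_+=\overline{s_-}.
\end{equation}

\section{Reflection produces horseshoes}

\begin{theorem}\label{T:horse}
If the system is not chaotic, then all the $\kappa_j$ have a common value $\kappa$, and every
separatrix is reflectionless at every real $\omega$ with $|\omega|>\kappa$.
\end{theorem}

We begin with the passage near one RE, which may be degenerate. Take sections $\Sigma$ and
$\Sigma'$ of the separatrices that arrive at it and leave it. On the energy level $H=h>0$,
use $y/\sqrt h$ as a coordinate on each section. Let $(Q,\chi)$ be the polar coordinates
defined by the limit form at this RE.

\begin{lemma}\label{L:pass}
Let $|\omega|>\kappa_j$, $0<Q_0<Q_1<1$ and $\varepsilon>0$ small. For small $h$ the flow
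defines a continuous map from $\{Q_0\le Q\le Q_1\}\subset\Sigma$ to $\Sigma'$. It changes $Q$
by at most $\varepsilon$, and increases $\chi$ by a continuous function lying between
\[
\Theta_h(Q-\varepsilon)-\varepsilon\qquad\text{and}\qquad\Theta_h(Q+\varepsilon)+\varepsilon .
\]
Here $\Theta_h'(Q)\ge c_0/(1-Q)$, with $c_0>0$ independent of $Q_0,Q_1,\varepsilon,h$. If
$\kappa_j>0$, then as $h\to0$
\begin{equation}\label{logtwist}
\Theta_h(Q)=-\frac{k_j}{\kappa_j}\log\big(h(1-Q)\big)+\mathrm{const}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\rho>0$. From $\Sigma$ to $x=-\rho$, and from $x=\rho$ to $\Sigma'$, the scaled
flow converges to the variational flow as $h\to0$. By \eqref{local}, these linear maps
identify $Q$ with $K/h$ up to a factor $1+O(\rho)$. So they are rotations in $\chi$ up to
$O(\rho)$.

Now let $|x|\le\rho$, and put $e=\frac12p^2+U=h-K+O(h^2)$. As long as $e\ge(1-Q_1)h/2$, we
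have $p>0$ and $\Lambda\le C\dot x$ for small $h$. Then \eqref{local} shows that $K$ changes
by a factor $1+O(\rho)$, so that $e=h(1-Q+O(\rho))$. For small $\rho$ the lower bound on $e$
therefore persists, and the orbit reaches $x=\rho$.

Since $1/\dot x=1/p+O(1/(1-Q_1))$, the increase of $\chi$ is
$\int k(x,0)\,dx/\sqrt{2(e-U)}$ up to $O(\rho/(1-Q_1))$. This integral is monotone in $e$.
The first claims follow, for small $\rho$, with
\[
\Theta_h(Q)=\mathrm{const}+\int_{-\rho}^{\rho}\frac{k(x,0)\,dx}{\sqrt{2h(1-Q)-2U(\theta_j+x)}}.
\]
The bound on $\Theta_h'$ follows from $-U(\theta_j+x)\le Cx^2$. Formula \eqref{logtwist}
follows from $-2U=\kappa_j^2x^2+O(x^4)$ at a pole.
\end{proof}

\begin{lemma}\label{L:step}
A separatrix with $\kappa_+\neq\kappa_-$ reflects at an open dense set of
$\omega>\max\kappa_\pm$.
\end{lemma}

\begin{proof}
A separatrix through a pole is symmetric under $\mathcal R$ and has $\kappa_+=\kappa_-$. So
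ours does not pass through a pole, and \eqref{glue} applies. This is a closed condition.
Suppose it holds on an interval, and say $\kappa_+>\kappa_-$.

Continue $s_+$ meromorphically in $k$ to the lower side of $[\kappa_+,\infty)$. The identity
$s_-(\omega)=\overline{s_+(\bar\omega)}$ then holds on the upper side of this half-line, and
extends to real $\omega$ slightly less than $\kappa_+$. There $k$ is imaginary, so $|s_+|=1$.
But $|s_-|<1$ there, because $\omega>\kappa_-$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:horse}}

Suppose the conclusion fails. If the $\kappa_j$ are all equal, fix $\omega$ at which some
separatrix reflects. Otherwise use Lemma \ref{L:step} to fix $\omega>\max\kappa_j$ at which
every separatrix with $\kappa_+\ne\kappa_-$ reflects.

Call an RE \emph{ordinary} if its frequency $k_j$ is the largest. The others have $\kappa_j>0$
and lie at poles. There are at most two of them, and the neighbours of each are ordinary and
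are exchanged by $\mathcal R$.

Choose a section on each separatrix. A \emph{link} is the part of the $\theta$-circle between
consecutive ordinary RE. It carries a map from its first section to its last. This is the
identity if the link is a single separatrix, and the map of Lemma \ref{L:pass} otherwise. Let
$Q^-$ and $Q^+$ be the forms of its initial and final RE on these two sections.

Call a link \emph{neutral} if it is a single separatrix with $Q^+=Q^-$. Call it \emph{mixing}
if its map is defined near an arc $I$ of the ellipse $Q^-=1$, and sends one end of $I$ into
$Q^+>1$ and the other into $Q^+<1$. The arc, and the margins in these inequalities, are
required not to depend on $\varepsilon$ and $h$.

\smallskip\noindent\emph{Step 1: for suitable small $h$, every link that is not neutral is
mixing.} For a single separatrix this is clear, because two distinct concentric ellipses of
equal area cross.

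Consider a link with a middle RE. Let $Q^0$ be the form of that RE, and let $\vartheta<1$ be
its frequency divided by the ordinary one. On the first section $Q^0/Q^-$ ranges over
$[\vartheta/s,\vartheta s]$ for some $s>1$. By the symmetry $\mathcal R$, on the last section
\[
Q^+/Q^0=w(\chi)/\vartheta,\qquad w(\chi)=s\cos^2\chi+s^{-1}\sin^2\chi,
\]
where $\chi$ is a polar angle of $Q^0$. Choose an arc $I$ on which $Q^0$ increases from
$\vartheta/s$ to a value in $(\vartheta,\min(1,\vartheta s))$. Up to errors that tend to zero
with $\varepsilon$:
\begin{itemize}
\item the first end arrives at $Q^+=w(\chi)/s$, which is less than $1$ unless
$\chi\in\pi\Z$;
\item the second end arrives at $Q^+>1$ whenever its angle satisfies $w(\chi)\ge1$. This holds
for more than half of all angles, since $w(\chi)+w(\chi+\pi/2)>2$.
\end{itemize}
By \eqref{logtwist}, both arrival angles are asymptotically affine functions of $\log h$. So
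the link is mixing, with uniform margins, for a periodic set of intervals of $\log h$ of
density greater than $1/2$. There are at most two such links. Hence there are intervals of
arbitrarily small $h$ that suit all of them, and by Sard's theorem we may take $h$ to be a
regular value of $H$. By the choice of $\omega$, at least one link is mixing.

\smallskip\noindent\emph{Step 2: the horseshoe.} Choose $\varrho$ small, then
$\varepsilon\ll\varrho^2$, and then $h$ as in Step 1. To each mixing link attach the rectangle
$R=\{\chi\in I,\ 1-2\varrho\le Q^-\le1\}$. A \emph{crossing} of $R$ is a path in $R$ joining
its two radial sides. The map of the link sends a subpath of any crossing to a path that joins
the two boundary ellipses of
\[
\mathcal A=\{1-\varrho\le Q^+\le1-\varrho^2\}
\]
inside $\mathcal A$.

Follow $\mathcal A$ past the next RE, and along any neutral links, up to the section that
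contains the next rectangle $R'$, with arc $I'$. By Lemma \ref{L:pass}, $\mathcal A$ arrives
in $\{1-2\varrho\le Q^-\le1\}$. Also, every increase of angle on its outer boundary exceeds
every increase on its inner boundary by at least $c_0\log(1/\varrho)-C$. The lifted angle of
the map of the link has oscillation on $R$ bounded independently of $\varrho$.

For small $\varrho$ there are therefore two integers $n_1\ne n_2$ with the following property.
Along the subpath obtained from any crossing, the final lifted angle runs through both
$I'+2\pi n_1$ and $I'+2\pi n_2$. Let $D_i\subset R$ be the set of points that enter
$\mathcal A$ and end with angle in $I'+2\pi n_i$. The sets $D_1,D_2$ are compact and disjoint.
Every crossing of $R$ has a subpath in each $D_i$ whose image is a crossing of $R'$.

Composing around the circle gives two disjoint compact sets with the same property for the
return map of $R$ to itself. By compactness, every one-sided sequence of the two symbols is
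the itinerary of some point. So the return map has a compact forward-invariant set that
factors onto the full 2-shift. The return times on this set are bounded, and the flow has
positive entropy on the level $H=h$. \hfill$\Box$

\section{Classification of the reflectionless systems}

\begin{theorem}\label{T:class}
Suppose that all the $\kappa_j$ equal $\kappa$, and that every separatrix is reflectionless
for all $|\omega|>\kappa$. Then either {\rm(a)} or {\rm(b)} holds, or else $\mu_1=\mu_2$ and
the following is true, after rescaling time and possibly replacing $\bx_2$ by $-\bx_2$. The
only maximum of $U$ is $\theta=\pi$, and the separatrix is
\begin{equation}\label{extra}
\tan(\theta/2)=A_0\,(N\tanh Nt\,\cosh t-\sinh t),
\end{equation}
for some $A_0>0$ and some integer $N\ge2$.
\end{theorem}

If $\kappa>0$, all maxima are poles. We then rescale time so that $\kappa=1$, and assume that
the separatrix under study ends at $\theta=\pi$. Smooth linearisation of
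$\dot\theta=\sqrt{-2U}$ shows that $\pi-\theta$ is a smooth odd function of $w=e^{-t}$, with
non-zero derivative at $w=0$. So $r$ is smooth in $w$, $|r|$ is even in $w$, and
\begin{equation}\label{tail}
r=r_0\big(1+i\lambda w+O(w^2)\big),\qquad |r_0|=1,
\end{equation}
where $\lambda$ is a positive multiple of $\delta$.

\subsection{Separatrices that do not pass through a pole}

\begin{lemma}\label{L:reg}
If there is such a separatrix, then $\kappa=1$ and $\delta=0$.
\end{lemma}

\begin{proof}
By \eqref{glue}, $s_+(\omega)$ and $\overline{s_-(\bar\omega)}$ join to form a holomorphic
function $s$ on $\mathbb C\setminus[-\kappa,\kappa]$ with $|s|<1$. It is holomorphic at
infinity and satisfies $\dot s=-2i\omega s-\bar r+rs^2$. Hence
\[
s=\frac{i\bar r}{2\omega}-\frac{\dot{\bar r}}{4\omega^2}+O(\omega^{-3}).
\]
If $\kappa=0$, Liouville's theorem gives $r=0$, which is false. If $\kappa=1$, put
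$\omega=(\zeta+\zeta^{-1})/2$. Then $s=i\bar r\zeta-\dot{\bar r}\zeta^2+\cdots$ maps the unit
disc into itself. The Schwarz--Pick lemma, applied to $s/\zeta$, gives
$|\dot r|\le1-|r|^2=O(w^2)$. By \eqref{tail}, $\delta=0$.
\end{proof}

\subsection{Separatrices through a pole}

We may suppose that the pole is $\theta(0)=0$. In \eqref{real}, $X-1/t$ is then smooth and
odd, and $Y$ is smooth and even. Picard iteration gives solutions
\[
\Phi_s=(\xi_s,\eta_s)=(t^{-1}+O(t),\,O(1)),\qquad \Phi_r=(\xi_r,\eta_r)=(O(t^2),\,t+O(t^3)).
\]
Here $t\Phi_s$ and $\Phi_r$ are smooth, $\xi_s,\eta_r$ are odd, and $\eta_s,\xi_r$ are even.
The solutions are entire in $\omega$, real for real $\omega$, and have Wronskian $1$. For a
small fixed $\epsilon_0$ the iteration also gives
\begin{equation}\label{near0}
|\Phi_s|\le C/t,\qquad t/C\le|\Phi_r|\le Ct,\qquad
\text{for }0<t\le t_1:=\epsilon_0/(1+|\omega|).
\end{equation}
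By their parities, $\Phi_s$ and $\Phi_r$ correspond to the variational solutions whose heights
$z_\alpha$ are even and odd in $t$. So $\mathcal R$ fixes the first and changes the sign of
the second.

By \eqref{flux}, $\mathcal N(\Phi_r)<0<\mathcal N(\Psi_+)$ for $t>0$ and $\im\omega>0$. We may
therefore normalise
\[
\Psi_+=\Phi_s+m(\omega)\Phi_r ,
\]
with $m$ holomorphic for $\im\omega>0$. For real $|\omega|>\kappa$ we have
$\mathcal N(\Psi_+)=-4\im m$, so $\im m<0$. The null vectors of $Q^-$ are the images under
$\mathcal R$ of those of $Q^+$. Thus the hypothesis of Theorem \ref{T:class} says that
\begin{equation}\label{rem}
\re m(\omega)=0\qquad\text{for real }|\omega|>\kappa .
\end{equation}

When $\kappa=1$, the function $m$ is real and meromorphic in the gap. At a pole $\omega_0$ in
the gap, $\Phi_r$ is square integrable on $(0,\infty)$. Green's formula for $\Psi_+/m$ and
$\Phi_r(\omega_0)$ gives
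\begin{equation}\label{res}
1/m(\omega)=(\omega-\omega_0)\big(\|\Phi_r\|^2+o(1)\big).
\end{equation}

\begin{lemma}\label{L:poly}
There are coprime real polynomials $P_s,P_r$ with $m^2=-P_r/P_s$ and
$\deg P_r\le\deg P_s+4$. If $\kappa=0$ one can take $P_s=1$. For $t>0$ the functions
\[
Z=P_s(\xi_s^2+\eta_s^2)+P_r(\xi_r^2+\eta_r^2),\qquad
S=P_s(\xi_s+i\eta_s)^2+P_r(\xi_r+i\eta_r)^2
\]
are polynomials in $\omega$.
\end{lemma}

\begin{proof}
We use an elementary fact. A function that is holomorphic in a punctured neighbourhood of $0$
or $\infty$, and bounded by $C|\omega|^a|\im\omega|^{-b}$ with $b\in\mathbb N$, is
$O(|\omega|^{a-b})$. To see this, multiply it by $(\omega^2-R^2)^b(\omega^2-9R^2)^b$ and apply
the maximum principle on $R\le|\omega|\le3R$.

Let $\im\omega>0$. By \eqref{flux} and \eqref{near0}, the inequality
$\mathcal N(\Psi_+)(t_1)>0$ gives $|m|^2t_1^3\im\omega\le C(|m|+t_1^{-2})$. Hence
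\begin{equation}\label{mbound}
|m|\le C(1+|\omega|)^3/\im\omega .
\end{equation}

Suppose $\kappa=0$. By \eqref{rem}, $im$ extends by reflection to $\mathbb C\setminus\{0\}$.
By \eqref{mbound}, it has at most a simple pole at $0$ and is $O(|\omega|^2)$ at infinity. It
is positive on both real half-axes, so there is no pole, and it is a polynomial of degree at
most $2$.

Suppose $\kappa=1$. Then $m^2$ is real on the real axis and extends by reflection. It is
meromorphic at $\pm1$, because $m$ is meromorphic in $k$ there. It is $O(|\omega|^4)$ at
infinity, so it is rational.

The functions $Z$ and $S$ are entire in $\omega$. Each is $P_s$ times a bilinear expression in
$\Psi_+$ and $\tilde\Psi=\Phi_s-m\Phi_r$. Fix $t>0$, and let $\mathcal P$ denote any bound of
the form $C|\omega|^a|\im\omega|^{-b}$ for large $|\omega|$. At $t_1$ both solutions are
bounded by $\mathcal P$. Since $|r|\le C/t$ near $0$, Gronwall's inequality gives
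$|\tilde\Psi(t)|\le\mathcal Pe^{t\im\omega}$. By \eqref{flux},
\[
4\im\omega\int_t^\infty|\Psi_+|^2=\mathcal N(\Psi_+)(t)\le\mathcal Pe^{-2t\im\omega}.
\]
Gronwall's inequality on an interval of length $1/|\omega|$ then gives
$|\Psi_+(t)|\le\mathcal Pe^{-t\im\omega}$. The exponentials cancel in the product, and the
bounds in the lower half-plane follow by reality. So $Z$ and $S$ grow polynomially, locally
uniformly in $t$.
\end{proof}

For real $\omega$ these polynomials satisfy
\begin{equation}\label{lax}
\dot S=2i\omega S-2rZ,\qquad \dot Z=-2\re(\bar rS),\qquad Z^2-|S|^2=4P_sP_r .
\end{equation}
Compare powers of $\omega$. One finds that $\deg S<\deg Z$, and that the leading coefficient
of $Z$ is a constant, which we scale to $1$. The first and third equations then express all
the coefficients, in descending order, as polynomials in $r$, $\bar r$ and their derivatives.

\begin{lemma}\label{L:k0}
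If $\kappa=0$, then $\delta=0$ and $U$ is a polynomial of degree at most $2$ in $\cos\theta$
along the separatrix.
\end{lemma}

\begin{proof}
Here $\deg Z\le2$. After multiplying $Z$ and $S$ by a power of $\omega$, we may assume
$\deg Z=2$. Then \eqref{lax} gives, for real constants $a$ and $b$,
\[
Z=\omega^2+a\omega+\tfrac12|r|^2+b,\qquad S=-ir\omega-\tfrac12\dot r-iar,\qquad
\ddot r+2ia\dot r=(2|r|^2+4b)\,r .
\]
So $\im(\bar r\dot r)+a|r|^2=|r|^2(a-\delta\dot\theta)$ is constant. It vanishes because
$r\to0$. Since $\dot\theta$ is not constant, $\delta=a=0$.

Now $r=\dot u$ with $u=\log\tan(\theta/2)$. The equation $\ddot r=2r^3+4br$ says that $r^2$,
as a function of $u$, satisfies $(r^2)_{uu}=4r^2+8b$. So $r^2$ is a linear combination of $1$
and $e^{\pm2u}$. Therefore $-2U=r^2\sin^2\theta$ is a linear combination of $\sin^2\theta$ and
$(1\mp\cos\theta)^2$.
\end{proof}

\begin{lemma}\label{L:third}
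If $\kappa=1$ and $\delta\ne0$, then {\rm(b)} holds.
\end{lemma}

\begin{proof}
Multiplying $\beta$ by a constant phase, we take $r_0=1$ in \eqref{tail} when computing with
\eqref{lax}. The coefficients of $Z$ and $S$ are smooth in $w$. Write $Z=Z_0+wZ_1+\cdots$ and
$S=S_0+wS_1+\cdots$. The first two orders of \eqref{lax} give a monic real polynomial $P$ with
\begin{gather}
Z_0=\omega P,\qquad S_0=-iP,\qquad 4P_sP_r=(\omega^2-1)P^2,\label{order0}\\
(1+2i\omega)S_1=2Z_1+2i\lambda\omega P,\qquad (4\omega^2-3)Z_1=-2\lambda P.\label{order1}
\end{gather}
Since $\lambda\neq0$, it follows that $P(\pm\alpha)=0$, where $\alpha=\sqrt3/2$.

\emph{The real roots of $P$.} Let $\omega_0$ be one. Because $P_s$ and $P_r$ are coprime,
$(Z,S)$ at $\omega_0$ is a non-zero solution of the linear system in \eqref{lax}. It vanishes
at $w=0$, and it cannot decay faster than every exponential. So it has a leading term of order
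$w^n$ with $n\ge1$. Comparison with the limiting system gives $n^2=4(1-\omega_0^2)$. Thus
$\omega_0=\pm\alpha$ and $n=1$, or $\omega_0=0$ and $n=2$.

If $\omega_0=0$, one of $P_s,P_r$ vanishes there, so $\Phi_s$ or $\Phi_r$ decays at
$\omega=0$. These two solutions are tilts of the equator, with $z_\alpha$ proportional to
$\cos\varphi_\alpha$ and $\sin\varphi_\alpha$ respectively. At $\theta=\pi$ they have
$|\mathcal B|$ proportional to $|\cos\sigma_2\pi|$ and $|\sin\sigma_2\pi|$. Decay of $\beta$
requires one of these to vanish, which forces $\delta=0$. So $P(0)\ne0$.

At $\pm\alpha$ we have $n=1$, and \eqref{order1} gives $Z_1(\pm\alpha)\ne0$. So these roots
are simple, and the polynomial $Z_1=-2\lambda P/(4\omega^2-3)$ has no real root.

\emph{The degree of $P$.} By \eqref{order0} and coprimality, $P_s$ and $P_r$ have opposite,
constant signs on $(-1,1)$, apart from their double roots. At $\pm\alpha$ one of them
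vanishes, and $Z$ has the sign of the other. Since $Z_1(\alpha)$ and $Z_1(-\alpha)$ have the
same sign, the same polynomial vanishes at both points.

This polynomial is not $P_s$. Otherwise $m$ would have simple poles at $\pm\alpha$ with
positive residues, by \eqref{res}, and no pole between them. It would then have a zero between
them, which would be another real root of $P$.

The poles of $m^2$ all lie in $[-1,1]$. So $P_s$ divides $\omega^2-1$, and
\[
2\deg P+2=\deg P_s+\deg P_r\le2\deg P_s+4\le8 .
\]
Hence $Z_1$ has degree at most $1$. Having no real root, it is constant, and
$P=\omega^2-3/4$.

\emph{The potential.} Now \eqref{lax} gives
\[
Z=\omega^3+\big(\tfrac12|r|^2-\tfrac54\big)\omega+\tfrac12\im(\bar r\dot r),\qquad
S=-ir\omega^2-\tfrac12\dot r\,\omega+\tfrac i4\ddot r-ir\big(\tfrac12|r|^2-\tfrac54\big),
\]
and its terms free of $\omega$ give $\dddot r=(6|r|^2-5)\dot r$. So $\dot r$ is a decaying
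solution of a real second-order linear equation whose coefficient tends to $1$. It is
therefore a constant multiple of a real function, and \eqref{tail} shows that $r=r_0(1+if)$
with $f$ real.

Then $\dddot f=(1+6f^2)\dot f$, which integrates to $\dot f^2=f^2+f^4$. Since the pole is at
$t=0$, we get $f=\pm1/\sinh t$. The argument of $r$ changes by $\mp\pi/2$ on $(0,\infty)$, and
also by $-\delta\pi$. So $|\delta|=1/2$, which is the mass ratio $3$ or $1/3$. Comparing
arguments at time $t$ gives $\tan(\theta/2)=\sinh t$. Hence $\dot\theta=2\cos(\theta/2)$ and
$U=-(1+\cos\theta)$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:class}}

Suppose $\kappa=0$. By Lemma \ref{L:reg} every separatrix passes through a pole, so there are
at most two. By Lemma \ref{L:k0}, $\delta=0$ and $V$ is at most quadratic on each of at most
two intervals covering $[-1,1]$. Since $V$ is smooth, (a) holds.

Suppose $\kappa=1$. By Lemmas \ref{L:reg} and \ref{L:third}, we may assume $\delta=0$. Put
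$\psi=\tan(\theta/2)$, so that $r=\dot\psi/\psi$. Then \eqref{real} gives
\[
-\ddot\eta+W\eta=k^2\eta,\qquad k^2=\omega^2-1,\qquad W=\ddot\psi/\psi-1 .
\]
The potential $W$ is smooth on $\R$, even when the separatrix passes through $\theta=0$. At
each end it has an expansion in positive integer powers of $e^{-2|t|}$. By hypothesis its
reflection coefficient vanishes for all $k>0$.

We use the following classical result \cite{KM,DT}. A reflectionless potential with
$\int(1+|t|)|W|<\infty$ is either zero or a multi-soliton. If its eigenvalues are
$-\nu_1^2<\dots<-\nu_n^2$, with $\nu_j>0$, then $W\sim-Ce^{-2\nu_nt}$ as $t\to\infty$, with
$C>0$. If $n=1$ it is a translate of $-2\nu_1^2\sech^2\nu_1t$.

In our case $\nu_n$ must be a positive integer, so all eigenvalues are at most $-1$. The
function $\psi$ is an unbounded solution of the equation with $k^2=-1$, and we apply Sturm's
theorem to it.
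\begin{itemize}
\item If the separatrix joins $0$ to $\pi$, then $\psi>0$. So there is no eigenvalue, and
$W=0$.
\item Otherwise it joins $-\pi$ to $\pi$. Then $W$ is even, and $\psi$ is odd and positive for
$t>0$. So there is no odd eigenfunction, and $W=0$ or $W=-2N^2\sech^2Nt$ for an integer
$N\ge1$.
\end{itemize}
If $W=0$, then $\dot r=1-r^2$ and $\ddot r=2r^3-2r$. As in Lemma \ref{L:k0}, (a) holds. If
$N=1$, the odd solution is proportional to $\sinh t+t\sech t$, and $r$ is not smooth in $w$.
If $N\ge2$, the odd solution is \eqref{extra}. \hfill$\Box$

\section{The remaining family}

The systems \eqref{extra} scatter trivially in the linear approximation. We show that they
fail to do so at the next order.

\begin{theorem}\label{T:extra}
If the masses are equal and the separatrix is given by \eqref{extra}, then the system is
chaotic.
\end{theorem}

\subsection{The splitting function}

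Write $\psi=\tan(\theta/2)$ and $v=\dot\theta$ along the separatrix. By \eqref{extra},
$1/\psi$ is an odd analytic function of $e^{-t}$ near $t=\infty$, and it follows that $V$ is
analytic on $[-1,1]$. Fix $\omega>1$ and let $k=\sqrt{\omega^2-1}$.

The RE at $\theta=\pi$ is a saddle-centre. By Moser's normal form \cite{Mo1}, the stable
manifolds of the small periodic orbits around it fill an analytic hypersurface. Along the
separatrix this hypersurface is a graph over $(\theta,y)$, and it is invariant under
$y\mapsto-y$. The restriction of $H$ to it has an expansion $J^s=J_2+J_4^s+\cdots$ in powers
of $y$. The unstable manifolds give $J^u=J_2+J_4^u+\cdots$ in the same way. The quadratic term
is the same for both, namely $Q^+=Q^-$. The difference $\Delta=J_4^s-J_4^u$ is a quartic form
on the space of variational solutions.

On the section $\theta=0$ of the level $H=h$, the stable and unstable manifolds of the
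periodic orbit are the curves $J^s=h$ and $J^u=h$. The symmetry $\mathcal R$ exchanges them
and acts on the $y$-plane as a reflection. So on the ellipse $J_2=1$ we have
$\Delta=c_2\sin2\chi+c_4\sin4\chi$. If $\Delta\ne0$, then $0$ or $\pi/2$ is a simple zero.
There is then a transverse homoclinic orbit for every small $h$, and the Smale--Birkhoff
theorem gives positive entropy. It remains to show that $\Delta\ne0$ for some $\omega$.

\subsection{A formula for the splitting}

Use the moving frame with axes along $\bx_1+\bx_2$, $\bx_1-\bx_2$ and their normal. Let
$\ell_1,\ell_2,\ell_3$ be the components of $\bL$ in it. With our normalisation
$\mu_1=\mu_2=2$ and $M=4\omega$. The moments of inertia are $4\sin^2(q/2)$, $4\cos^2(q/2)$ and
$4$. Hence, with $\psi$ and $v$ now regarded as functions of $q$,
\[
H=\tfrac12\dot q^2-\tfrac12v^2+G,\qquad G=\tfrac18\big(\ell_1^2\psi^{-2}+\ell_2^2\psi^2\big).
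\]
Euler's equations say that $(\ell_1,\ell_2)$ moves with $\ell_3/M$ times the linear vector
field
\[
\mathcal X=\omega\big(\psi^{-2}\ell_1\partial_{\ell_2}-\psi^2\ell_2\partial_{\ell_1}\big).
\]
For $\ell_3=M$, the variables $\xi=\ell_1/\psi$ and $\eta=\ell_2\psi$ satisfy \eqref{real}.

Give $q$ the sign of $\theta$. Then $(q,\ell_1,\ell_2)$ are coordinates on both hypersurfaces
away from the poles. The Taylor coefficients in $y$ of this change of coordinates, and of its
inverse, are meromorphic in $\theta$. So the coefficients of $J^s$ and $J^u$ in the new
coordinates are meromorphic in $q$, and $\Delta$ is unchanged.

Let $J$ be $J^s$ or $J^u$. Its conservation reads
\[
\sqrt{v^2+2(J-G)}\;\partial_qJ+\sqrt{1-(\ell_1^2+\ell_2^2)/M^2}\;\mathcal XJ=0 .
\]
The terms of degree $2$ and $4$ give
\begin{equation}\label{homol}
(v\partial_q+\mathcal X)J_2=0,\qquad
(v\partial_q+\mathcal X)J_4=(\mathcal XJ_2)\Big(\frac{J_2-G}{v^2}+\frac{\ell_1^2+\ell_2^2}{2M^2}\Big).
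\end{equation}
We evaluate these on the complex variational solution $\ell(t)=(\xi\psi,\eta/\psi)$, where
\[
\eta=e^{ikt}(N\tanh Nt-ik),\qquad \xi=(\dot\eta-\eta\dot\psi/\psi)/\omega .
\]
This solution is a null vector of $J_2$. So the linear form $dJ_2$ at $\ell$ is a non-zero
constant multiple of $\det(\ell,\cdot)$. In particular $\mathcal XJ_2$ is a non-zero constant
multiple of $\det(\ell,\dot\ell)=8\omega G$. By \eqref{homol}, up to a common non-zero factor,
both $J_4^s(\ell(t))$ and $J_4^u(\ell(t))$ are primitives of
\begin{equation}\label{integrand}
E(t)=(\xi^2+\eta^2)\Big[\frac{\xi^2+\eta^2}{v^2}-\frac{\xi^2\psi^2+\eta^2\psi^{-2}}{4\omega^2}\Big].
\end{equation}
The first primitive is $e^{4ikt}$ times a meromorphic function of $e^{-t}$ near $t=+\infty$.
The second has the analogous form near $t=-\infty$.

Suppose $\Delta=0$. Then $E$ has a primitive that is meromorphic near the real axis and is
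multiplied by $e^{-8\pi k}$ under $t\mapsto t+2\pi i$ at both ends. The function $E$ is
$e^{4ikt}$ times a rational function of $e^t$, so it has the same multiplier. Its integral
around a long rectangle of height $2\pi$, with lower side just below the real axis, is
therefore zero. So the residues of $E$ in a period strip add up to zero.

The poles $t_j$ of $E$ lie among the zeros and poles of $\psi$ and the zeros of $\dot\psi$,
and these points do not depend on $k$. The residue at $t_j$ is $e^{4ikt_j}$ times a rational
function of $k$. Distinct exponentials are linearly independent over the rational functions.
Hence, if $\Delta=0$ for all $\omega>1$, every residue vanishes.

\subsection*{Proof of Theorem \ref{T:extra}}

We compute the residue at $t_0=i\pi/(2N)$. With $\tau=t-t_0$,
\[
\psi=\Gamma(\tau^{-1}+a\tau+b\tau^2+\cdots),\qquad \Gamma=A_0\cosh t_0\ne0,\qquad
b=\tfrac13(N^2-1)\tanh t_0\neq0 .
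\]
Divide $(\xi,\eta)$ by $e^{ikt_0}$, so that $\eta=\tau^{-1}+a'\tau+b'\tau^2+\cdots$. The
Wronskian $\omega\xi\psi=\psi\dot\eta-\dot\psi\eta$ has derivative $-\omega^2\psi\eta$. This
gives $a'=a+\omega^2/2$ and
\[
\frac{\xi\psi}{\Gamma\omega}=\frac1\tau+e-(a+a')\tau-\tfrac12(b+b')\tau^2+\cdots,\qquad
e=\frac{3(b'-b)}{\omega^2}.
\]
Using also $v=2\dot\psi/(1+\psi^2)$, we find
\begin{gather*}
\xi^2+\eta^2=\tau^{-2}+(2a'+\omega^2)+(8b'-6b)\tau+\cdots,\\
v^{-2}=\tfrac14\Gamma^2\big(1+\mathrm{const}\cdot\tau^2+8b\tau^3+\cdots\big),\qquad
\eta^2\psi^{-2}=\Gamma^{-2}+O(\tau^2).
\end{gather*}
So the square bracket in \eqref{integrand} equals
\[
\tfrac14\Gamma^2\Big(-\frac{2e}\tau+\mathrm{const}+\big(9b'+3b+2e(a+a')\big)\tau+\cdots\Big).
\]
The residue of $E$ is therefore
\[
\tfrac14\Gamma^2\big(9b'+3b+2e(a-a'-\omega^2)\big)
=\tfrac14\Gamma^2(9b'+3b-3\omega^2e)=3\Gamma^2b\neq0 .
\]
Hence $\Delta\ne0$ for some $\omega>1$, and the system is chaotic. \hfill$\Box$

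\subsection*{Proofs of Theorem A and Corollary B}

If the system is not chaotic, then by Theorem \ref{T:horse} it satisfies the hypotheses of
Theorem \ref{T:class}. Theorem \ref{T:extra} excludes the family \eqref{extra}, so (a) or (b)
holds. In those cases Proposition \ref{P:int} gives an additional integral, and Lemma
\ref{L:zero} shows that the system is not chaotic. This proves Theorem A.

A non-constant analytic $V$ has finitely many maxima. So Corollary B follows from Theorem A,
Proposition \ref{P:int} and Lemma \ref{L:zero}. \hfill$\Box$

\begin{remark}
The motions on a great 2-sphere form an invariant subsystem of the 2-body problem on $S^n$.
So outside (a) and (b) the entropy is positive on $S^n$ for every $n\ge2$. The computation in
Proposition \ref{P:int} does not use the dimension, so $F_4$ and $F_6$ remain first integrals
there.
\end{remark}

\subsection{Open problems}

\begin{itemize}
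\item[--] Extend Theorem A to potentials that are singular at collisions and at antipodal
configurations. If the potential is unbounded above, the separatrices used here are absent.
\item[--] Remove the hypothesis that $V$ has finitely many maxima.
\item[--] Find the corresponding statement on the Lobachevsky plane, where unbounded motions
have to be taken into account.
\item[--] Decide whether the chaotic motions can have positive Liouville measure. Our
horseshoes give no information on this.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKNS} Ablowitz M.J., Kaup D.J., Newell A.C., Segur H., The inverse scattering
transform --- Fourier analysis for nonlinear problems. Stud.\ Appl.\ Math.\ 53 (1974),
249--315.

\bibitem{Ar} Arathoon P., Singular reduction of the 2-body problem on the 3-sphere and the
4-dimensional spinning top. Regul.\ Chaotic Dyn.\ 24 (2019), 370--391.

\bibitem{Bo} Bolotin S., Chaotic dynamics for the two body problem on a sphere.
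arXiv:2511.19178.

\bibitem{BGMM} Borisov A.V., Garc\'ia-Naranjo L.C., Mamaev I.S., Montaldi J., Reduction and
relative equilibria for the two-body problem on spaces of constant curvature. Celest.\ Mech.\
Dyn.\ Astron.\ 130 (2018), 43.

\bibitem{BMK} Borisov A.V., Mamaev I.S., Kilin A.A., Two-body problem on a sphere. Reduction,
stochasticity, periodic orbits. Regul.\ Chaotic Dyn.\ 9 (2004), 265--279.

\bibitem{CL} Coddington E.A., Levinson N., Theory of Ordinary Differential Equations.
McGraw-Hill, 1955.

\bibitem{DT} Deift P., Trubowitz E., Inverse scattering on the line. Comm.\ Pure Appl.\ Math.\
32 (1979), 121--251.

\bibitem{GR} Grotta Ragazzo C., Nonintegrability of some Hamiltonian systems, scattering and
analytic continuation. Comm.\ Math.\ Phys.\ 166 (1994), 255--277.

\bibitem{HMR} Hur I., McBride M., Remling C., The Marchenko representation of reflectionless
Jacobi and Schr\"odinger operators. Trans.\ Amer.\ Math.\ Soc.\ 368 (2016), 1251--1270.

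\bibitem{Ka} Katok A., Lyapunov exponents, entropy and periodic orbits for diffeomorphisms.
Publ.\ Math.\ IH\'ES 51 (1980), 137--173.

\bibitem{KM} Kay I., Moses H.E., Reflectionless transmission through dielectrics and
scattering potentials. J.\ Appl.\ Phys.\ 27 (1956), 1503--1508.

\bibitem{KY} Kennedy J., Yorke J.A., Topological horseshoes. Trans.\ Amer.\ Math.\ Soc.\ 353
(2001), 2513--2530.

\bibitem{Le} Lerman L.M., Hamiltonian systems with loops of a separatrix of a saddle-center.
Selecta Math.\ Soviet.\ 10 (1991), 297--306.

\bibitem{LY} Lian Z., Young L.-S., Lyapunov exponents, periodic orbits, and horseshoes for
semiflows on Hilbert spaces. J.\ Amer.\ Math.\ Soc.\ 25 (2012), 637--665.

\bibitem{MP} Maciejewski A.J., Przybylska M., Non-integrability of restricted two body
problems in constant curvature spaces. Regul.\ Chaotic Dyn.\ 8 (2003), 413--430.

\bibitem{MHO} Mielke A., Holmes P., O'Reilly O., Cascades of homoclinic orbits to, and chaos
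near, a Hamiltonian saddle-center. J.\ Dynam.\ Differential Equations 4 (1992), 95--126.

\bibitem{Mo1} Moser J., On the generalization of a theorem of A.~Liapounoff. Comm.\ Pure
Appl.\ Math.\ 11 (1958), 257--271.

\bibitem{Mo2} Moser J., Stable and Random Motions in Dynamical Systems. Princeton University
Press, 1973.

\bibitem{RS} Reyman A.G., Semenov-Tian-Shansky M.A., Group-theoretical methods in the theory
of finite-dimensional integrable systems. In: Dynamical Systems VII, Springer, 1994.

\bibitem{Sh} Shchepetilov A.V., Nonintegrability of the two-body problem in constant curvature
spaces. J.\ Phys.\ A 39 (2006), 5787--5806.

\bibitem{Zi} Ziglin S.L., Non-integrability of the restricted two-body problem on a sphere.
Dokl.\ Phys.\ 46 (2001), 570--571.

\end{thebibliography}
\end{document}
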